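# A short proof of the Blomer–Harcos formula for the second moment of Rankin–Selberg $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomer and Harcos evaluated the second moment of $L(\frac12+it,f\otimes g)$ over $t\asymp T$ and holomorphic newforms $f$ of weight $k\asymp K$. Here $g$ is a fixed cusp form or Eisenstein series. We give a short proof of their theorem at full strength. It uses no Voronoi formula and estimates no character sum. The off-diagonal main term is never computed, because symmetry determines it from the diagonal. The proof also gives the fourth moment with shifts, with all main terms in closed form.

## 1. Introduction

Fix an even primitive character $\chi$ modulo $N\ge1$. Let $\mathcal B_k$ be the basis of normalised newforms of $S_k(N,\chi)$. For $f\in\mathcal B_k$, let $\lambda_f(n)$ be its Hecke eigenvalues and put $\rho(f)=\Gamma(k-1)/((4\pi)^{k-1}\|f\|^2)$.

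Let $g$ be a fixed Hecke cusp form of level one, holomorphic or Maass, or the Eisenstein series $E_r$ with $r\in\mathbb R$ and $\lambda_g(n)=\sum_{ab=n}(a/b)^{ir}$. Put
$$L(s,f\otimes g)=L(2s,\chi)\sum_{n\ge1}\lambda_f(n)\lambda_g(n)n^{-s},$$
so that $L(s,f\otimes E_r)=L(s+ir,f)L(s-ir,f)$. For a weight $h(t,\kappa)$, write
$$\langle\,\cdots\rangle_h=\sum_{k\text{ even}}\int h(t,k-1)\sum_{f\in\mathcal B_k}\rho(f)\,(\cdots)\,dt .$$
Fix smooth functions $W_1,W_2\ge0$ supported in $[1,2]$. For $T\ge1$ and $K$ sufficiently large, set
$$W(t,\kappa)=W_1\Big(\frac tT\Big)W_2\Big(\frac\kappa K\Big),\qquad \mathcal C=\mathcal C(t,\kappa)=\frac{N^2}{(2\pi)^4}\Big(t^2+\frac{\kappa^2}4\Big)^2,$$
$$\mathcal E=(TK)^{1+\varepsilon}\big(T^4K^{-5}+T^{-4}K^3\big),\qquad \pi_N(s)=\prod_{p\mid N}(1-p^{-2-4s}).$$

**Theorem 1** (Blomer–Harcos [BH, Theorems 1–3]). *We have*
$$\big\langle|L(\tfrac12+it,f\otimes g)|^2\big\rangle_W=\iint W\,P_g(\mathcal C)\,dt\,d\kappa+O_{N,g,W_1,W_2,\varepsilon}(\mathcal E),$$
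*where $P_g$ is as follows. The $a_j$ are real and depend only on $N$ and $g$.*

1. *If $g$ is cuspidal, then $P_g(C)=a_1\log C+a_0$, with $a_1=\frac12L(1,\mathrm{Ad}^2g)\pi_N(0)$.*
2. *If $g=E_r$ and $r\ne0$, then $P_g(C)=\sum_{j=0}^2a_j\log^jC+b_+C^{ir}+b_-C^{-ir}$, with*
$$a_2=\tfrac18|\zeta(1+2ir)|^2\pi_N(0),\qquad b_\pm=\tfrac12\zeta(1\pm2ir)^4\pi_N(\pm ir).$$
3. *If $g=E_0$, then $P_g(C)=\sum_{j=0}^4a_j\log^jC$, with $a_4=\pi_N(0)/384$.*

The error term saves a power when $K^{3/4+\varepsilon}\le T\le K^{5/4-\varepsilon}$. The arXiv version of [BH] prints $T^{-3}K^4$ in place of $T^{-4}K^3$. We prove the stronger form, which is the one that this range requires.

### Previous work

Upper bounds for fourth moments of this type are due to Duke [Du] and Kim–Zhang [KZ], following Sarnak [Sa]. The asymptotic formula is due to Blomer and Harcos, and I know of no other proof of it. Later work treats neighbouring moments by spectral methods: Hoffstein–Lee [HL] average over Maass forms, while Balkanova–Frolenkov [BF] and Wang–Wang [WW] work at or near the central point.

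Besides Petersson's formula and an average of Bessel functions, the proof in [BH] uses:

- a refined uniform approximate functional equation;
- Voronoi summation in two variables, with a formula for $E_r$ proved for the purpose;
- estimates for the resulting Hankel transforms;
- a transformation of the twisted Kloosterman sums, and a bound for the character sums that result;
- a prime-by-prime evaluation of a multiple Dirichlet series of character sums, which gives the off-diagonal main term.

### What is new

We remove all five ingredients, in three steps.

First, we apply Petersson's formula in the half-plane of absolute convergence. Cauchy's formula and the leading term of Stirling's formula then suffice to reach the critical line.

Second, we treat each term of each Kloosterman sum separately, by one two-dimensional Fourier transform. For cuspidal $g$, Wilton's bound finishes the estimate at once. For $E_r$ we need only Poisson summation and the spacing of fractions.

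Third, we record only which powers of $\mathcal C$ occur in the off-diagonal main term. Four $L$-functions can be split into two pairs in three ways, and each splitting puts a different two of the six main terms on the diagonal. So the diagonal determines all six.

The third step also gives the following extension of parts 2 and 3. Let $\epsilon_f$ be the root number of $f$, and define the Hardy function
$$Z_f(t)=\epsilon_f^{-1/2}\Big(\frac{\sqrt N}{2\pi}\Big)^{it}\frac{\Gamma(k/2+it)}{|\Gamma(k/2+it)|}\,L(\tfrac12+it,f).$$
It is real, by the functional equation.

**Theorem 2.** *For fixed $\boldsymbol\tau=(\tau_1,\tau_2,\tau_3)\in\mathbb R^3$,*
$$\Big\langle\prod_{\substack{e_1,e_2,e_3=\pm1\\ e_1e_2e_3=1}}Z_f(t+e_1\tau_1+e_2\tau_2+e_3\tau_3)\Big\rangle_W=\iint W\,P_{\boldsymbol\tau}(\mathcal C)\,dt\,d\kappa+O(\mathcal E).$$
*The function $P_{\boldsymbol\tau}(C)$ is continuous in $\boldsymbol\tau$. When the six numbers $\pm\tau_j$ are distinct,*
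$$P_{\boldsymbol\tau}(C)=\frac12\sum_{j=1}^3\ \sum_{s=\pm i\tau_j}C^s\,\pi_N(s)\prod_{l\ne j}\zeta(1+2s+2i\tau_l)\,\zeta(1+2s-2i\tau_l).\tag{1}$$

### Borrowed ideas

Lemma 3 is a variant of Iwaniec's average of Bessel functions [Iw, Lemma 5.8]. The linearisation of the phase $2\sqrt{mn}/c$ is taken from [BH], which follows Young [Y1]. Lemma 4 is a compactly supported form of Young's expansion of the divisor function [Y2, Lemma 5.4]; compare Meurman [Me]. Both lemmas are proved in full below. Symmetry in the shifts is a guiding principle of the conjectures in [CFKRS], and here it becomes a step in the proof.

## 2. Set-up

Let $R=T+K$ and $M=\min(T,K)$. Up to the value of $\varepsilon$, the error $\mathcal E$ has size $R^\varepsilon T(R/M)^4$. In particular, errors $O(R^{1+\varepsilon})$ are admissible.

We write $x\preccurlyeq y$ if $x\ll_\varepsilon R^\varepsilon y$ for every $\varepsilon>0$. The constant $A$ is arbitrarily large, and $e(x)=e^{2\pi ix}$. The symbol $\oint$ denotes integration over a thin, positively oriented loop enclosing the poles on the imaginary axis.

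Let $(g_1,g_2)$ be either $(g,g)$ with $g$ cuspidal, or $(E_{r_1},E_{r_2})$. Put $\lambda_j=\lambda_{g_j}$; these coefficients are real. We use four classical facts.

**(A) The functional equation** ([Li], [IK, Chapter 5]). Put $\mu_g=(k'-1)/2$ if $g$ is holomorphic of weight $k'$, and $\mu_g=ir$ if $g$ has Laplace eigenvalue $\frac14+r^2$. For large $k$, the function
$$\Lambda(s,f\otimes g)=(N/4\pi^2)^s\,L(s,f\otimes g)\prod_\pm\Gamma\big(s+\tfrac{k-1}2\pm\mu_g\big)$$
is entire and equals $\epsilon\,\Lambda(1-s,\bar f\otimes g)$, where $|\epsilon|=1$. For $g=E_r$ we have $\epsilon=\epsilon_f^2$. In vertical strips, $L(s,f\otimes g)\ll(k+|s|)^{O(1)}$.

**(B) The Rankin–Selberg series** ([IK, Chapters 1 and 5]). Define
$$D(s)=\sum_{(a,N)=1}a^{-2-4s}\sum_{m\ge1}\frac{\lambda_1(m)\lambda_2(m)}{m^{1+2s}}.$$
The series converges absolutely for $\Re s>0$. By Cauchy's inequality, so does $\sum\lambda_j(m)m^{-1-s}$. It continues meromorphically, with polynomial growth in vertical strips. In the cuspidal case its only pole in $\Re s\ge-\frac14$ is a simple one at $0$, with residue $\frac12L(1,\mathrm{Ad}^2g)\pi_N(0)$. In the Eisenstein case Ramanujan's identity gives
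$$D(s)=\pi_N(s)\prod_{\pm,\pm}\zeta(1+2s\pm ir_1\pm ir_2).$$

**(C) Petersson's formula** ([IK, Proposition 14.5]). For even $k\ge4$,
$$\sum_{f\in\mathcal B_k}\rho(f)\lambda_f(m)\overline{\lambda_f(n)}=\delta_{m,n}+2\pi i^{-k}\sum_{N\mid c}\frac1c\sum_{d\in(\mathbb Z/c)^\times}\chi(d)\,e\Big(\frac{m\bar d+nd}c\Big)J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).$$
In particular $\sum_f\rho(f)\ll1$.

**(D) Wilton's bound** ([Iw, Theorem 5.3]; for Maass forms see [HM, §2] or [JV]). For cuspidal $g$, uniformly in $\theta\in\mathbb R$,
$$\sum_{m\le x}\lambda_g(m)e(m\theta)\ll x^{1/2+\varepsilon}.$$

Our object is
$$\mathcal F(s)=L(\tfrac12+s+it,f\otimes g_1)\,L(\tfrac12+s-it,\bar f\otimes g_2).$$
Fix $\sigma\in(1,2)$; implied constants may depend on it. Until §5 we assume that $\Re s=\sigma$ and $|\Im s|\le\log R$, and that $h$ is smooth with
$$\operatorname{supp}h\subset[T,2T]\times[K,2K],\qquad \partial_t^j\partial_\kappa^lh\preccurlyeq T^{-j}K^{-l}\quad(j,l\ge0).\tag{2}$$

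Expanding the Dirichlet series and applying (C) gives $\langle\mathcal F(s)\rangle_h=\mathcal D(s,h)+\mathcal K(s,h)$, where
$$\mathcal D(s,h)=\sum_{a,b,m}\frac{\chi(a)\bar\chi(b)\lambda_1(m)\lambda_2(m)}{(abm)^{1+2s}}\sum_{k\text{ even}}\int h(t,k-1)\Big(\frac ba\Big)^{2it}dt,\tag{3}$$
$$\mathcal K(s,h)=\sum_{a,b}\frac{\chi(a)\bar\chi(b)}{(ab)^{1+2s}}\sum_{N\mid c}\frac1c\sum_{d\in(\mathbb Z/c)^\times}\chi(d)\,S(a,b,c,d).\tag{4}$$
Here
$$S(a,b,c,d)=\sum_{m,n}\frac{\lambda_1(m)\lambda_2(n)}{(mn)^{1/2+s}}\,e\Big(\frac{m\bar d+nd}c\Big)\,B\Big(\log\frac{b\sqrt n}{a\sqrt m},\frac{4\pi\sqrt{mn}}c\Big),$$
$$B(u,z)=\sum_{k\text{ even}}2\pi i^{-k}J_{k-1}(z)\int h(t,k-1)e^{2itu}\,dt .$$
All sums converge absolutely, since $J_{k-1}(z)\ll z^\sigma$.

## 3. Two lemmas

Fix a smooth, compactly supported function $\phi$ equal to $1$ on $[-1,1]$.

**Lemma 3.** *There are functions $G_\pm(u,z)$ such that, for all $u\in\mathbb R$ and $z>0$,*
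$$B(u,z)-\phi(u)\sum_\pm e^{\pm iz\cosh u}G_\pm(u,z)\preccurlyeq TM^{-4}z^\sigma,\tag{5}$$
$$(z\partial_z)^j\partial_u^lG_\pm\preccurlyeq T^{1+l}\Big(1+\frac z{T^2}\Big)^{j+l}(1+T|u|)^{-A}\Big(1+\frac{K^2}z\Big)^{-A}.\tag{6}$$
*Moreover, for $\Re w>1$,*
$$\int_0^\infty\!\!\int_{\mathbb R}G_\pm(u,z)z^{-w}\,du\,dz=\pi\Gamma(w)e^{\pm\pi iw/2}\Big(\frac N{8\pi^2}\Big)^w\iint h\,\mathcal C^{-w/2}\,dt\,d\kappa.\tag{7}$$

*Proof.* For integers $\ell$, Bessel's integral gives
$$\int_{-\pi}^\pi\sin(z\cos\theta)e^{i\ell\theta}d\theta=2\pi\sin(\pi\ell/2)J_\ell(z).$$
This is $0$ for even $\ell$, and $-2\pi i^{-k}J_{k-1}(z)$ for odd $\ell=k-1$. By Poisson summation in $\ell$,
$$B(u,z)=-\int_{\mathbb R}H(u,\theta)\sin(z\cos\theta)\,d\theta,\qquad H(u,\theta)=\iint h\,e^{i(2tu+\kappa\theta)}dt\,d\kappa.$$
By (2), $H\preccurlyeq TK(1+T|u|)^{-A}(1+K|\theta|)^{-A}$. Define
$$G_\pm(u,z)=\pm\frac i2\int_{\mathbb R}H(u,\theta)\,e^{\mp iz(u^2+\theta^2)/2}\,d\theta .$$
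Fresnel's formula, an identity of tempered distributions in $\kappa$, states that
$$\int_{\mathbb R} e^{\mp iz\theta^2/2+i\kappa\theta}d\theta=e^{\mp\pi i/4}(2\pi/z)^{1/2}e^{\pm i\kappa^2/(2z)}.$$
Hence
$$G_\pm(u,z)=e^{\pm\pi i/4}\Big(\frac\pi{2z}\Big)^{1/2}e^{\mp izu^2/2}\iint h\,e^{2itu\pm i\kappa^2/(2z)}\,dt\,d\kappa.\tag{8}$$

Take $t/T$ and $\kappa^2/K^2$ as variables. The double integral becomes $TK\,\Psi(Tu,K^2/z)$, where $\Psi$ is a Schwartz function with all seminorms $\preccurlyeq1$. Since $zu^2=(z/T^2)(Tu)^2$, this proves (6).

For $z\ge1$ and all real $u,\theta$,
$$e^{\pm iz\cos\theta}=\phi(u)\,e^{\pm iz\cosh u\mp iz(u^2+\theta^2)/2}+O\big(z(u^4+\theta^4)\big).$$
This is Taylor's formula if $|u|\le1$, and is trivial otherwise. Integrating against $H$ gives (5). For $z<1$, both $B$ and $G_\pm$ are $\preccurlyeq TK^{-4}z^2$, by $|J_\ell(z)|\le z^\ell/\ell!$ and (6). So (5) holds there too.

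Finally, apply Fresnel's formula to the $u$-integral of (8):
$$\int_{\mathbb R}G_\pm(u,z)\,du=\frac\pi z\iint h\,e^{\pm iQ/z}\,dt\,d\kappa,\qquad Q=2t^2+\frac{\kappa^2}2=\frac{8\pi^2}N\mathcal C^{1/2}.$$
The double integral decays rapidly in $y=1/z$. To obtain (7), insert a factor $e^{-\delta y}$, use $\int_0^\infty e^{-(\delta\mp iQ)y}y^{w-1}dy=\Gamma(w)(\delta\mp iQ)^{-w}$, and let $\delta\downarrow0$. ∎

**Lemma 4.** *For fixed $r\in\mathbb R$ there are smooth functions $\Phi_{r,q}$ on $(0,\infty)$ such that*
$$\lambda_{E_r}(n)=\sum_{q\ge1}\Phi_{r,q}(n)\sum_{p\in(\mathbb Z/q)^\times}e(np/q).$$
*The function $\Phi_{r,q}(x)$ vanishes unless $q^2<2x$. Uniformly in $q$ and $x$,*
$$(x\partial_x)^j\Phi_{r,q}(x)\ll_jq^{-1}\log(2+x),\qquad \Phi_{r,q}(x)=\Pi_{r,q}(x)+O(x^{-1/2}),$$
*where*
$$\Pi_{r,q}(x)=\frac1{2\pi i}\oint\frac{2w\,\zeta(1+2w)}{w^2+r^2}\,\frac{x^w}{q^{1+2w}}\,dw\ \ll\ 1+|\log x|.$$

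*Proof.* Choose a smooth $\psi$ with $\psi(y)+\psi(1/y)=1$ and $\psi(y)=0$ for $y\ge2$. Put $\psi_r(y)=\psi(y)(y^{ir}+y^{-ir})$. The symmetry $\ell\leftrightarrow n/\ell$ gives $\lambda_{E_r}(n)=\sum_{\ell\mid n}\psi_r(\ell^2/n)$.

Detect $\ell\mid n$ by $\ell^{-1}\sum_{p\bmod\ell}e(np/\ell)$ and reduce the fractions. This gives the expansion, with
$$\Phi_{r,q}(x)=\sum_{\ell\equiv0\ (q)}\frac{\psi_r(\ell^2/x)}\ell=\frac1{2\pi i}\int_{(1)}\big(\tilde\psi(w+ir)+\tilde\psi(w-ir)\big)\zeta(1+2w)\frac{x^w}{q^{1+2w}}\,dw.$$
Here $\tilde\psi(w)=-w^{-1}\int_0^\infty\psi'(y)y^wdy$ is the Mellin transform of $\psi$. The first expression gives the support and the derivative bounds.

The function $\tilde\psi$ decays rapidly in vertical strips, and $\tilde\psi(w)-1/w$ is entire and odd. So $\tilde\psi(w+ir)+\tilde\psi(w-ir)$ differs from $2w/(w^2+r^2)$ by an entire function vanishing at $0$. Moving the line to $\Re w=-\frac12$ therefore gives $\Pi_{r,q}(x)+O(x^{-1/2})$. The poles have order at most two, so $\Pi_{r,q}(x)\ll q^{-1}(1+|\log(x/q^2)|)$. ∎

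## 4. The off-diagonal term

In the Eisenstein case, for $\Xi(w_1,w_2)$ holomorphic near $(i\mathbb R)^2$, put
$$\mathcal R_\Xi(C)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\Xi(w_1,w_2)\,C^{(w_1+w_2)/2}}{(w_1^2+r_1^2)(w_2^2+r_2^2)}\,dw_1\,dw_2 .$$
If $r_1r_2\ne0$, this is a linear combination of the powers $C^{i(\pm r_1\pm r_2)/2}$. If $r_1=r_2=0$, it is a polynomial of degree at most $2$ in $\log C$.

**Proposition 5.** *In the cuspidal case, $\mathcal K(s,h)\preccurlyeq TM^{-4}$. In the Eisenstein case,*
$$\mathcal K(s,h)-\iint h\,\mathcal C^{-s}\,\mathcal R_{\Xi_s}(\mathcal C)\,dt\,d\kappa\preccurlyeq TM^{-4}.$$
*The function $\Xi_s(w_1,w_2)$ depends only on $\chi$. It is holomorphic in all three variables for $|\Re w_j|<\min(\frac12,\Re s-1)$. It grows at most exponentially in $\Im s$, locally uniformly in $\Re s,w_1,w_2$.*

*Proof.* Fix $a,b,c,d$. By (4), an error $\preccurlyeq(ab)^2c^{-\sigma}TM^{-4}$ in $S(a,b,c,d)$ contributes $\preccurlyeq TM^{-4}$ in total. Call such an error *acceptable*.

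**Step 1: a linear phase.** On $(0,\infty)^2$ use the coordinates $x=ve^{-u}$, $y=ve^u$, so that $dx\,dy=2v\,du\,dv$. With $z=4\pi v/c$ we have $e^{\pm iz\cosh u}=e(\pm(x+y)/c)$. Put
$$\nu=\frac ab,\qquad\alpha=\frac{\bar d\pm\nu}c,\qquad\beta=\frac{d\pm1/\nu}c,\qquad F(x,y)=v^{-1-2s}\phi(u)\,G_\pm\Big(u,\frac{4\pi v}c\Big).$$
The series $\sum|\lambda_j(m)|m^{-(1+\sigma)/2}$ converge. So by (5), up to an acceptable error, $S(a,b,c,d)$ is the sum over both signs of
$$\sum_{m,n}\lambda_1(m)\lambda_2(n)\,e(m\alpha+n\beta)\,F(\nu m,n/\nu).\tag{9}$$

Fix the sign. Use a smooth dyadic partition of unity to write $F=\sum_XF_X$, with $v\asymp X$ on the support of $F_X$. Let $S_X$ be the corresponding part of (9). It involves only $m\asymp X/\nu$ and $n\asymp X\nu$, so we may assume $X\gg1$. In Steps 1–4 we let $\preccurlyeq$ also absorb factors $(abX)^\varepsilon$. Put
$$U=1+\frac X{cT^2},\qquad V=\frac UX,\qquad Y=X^{1-2\sigma}\Big(1+\frac{cK^2}X\Big)^{-3}.$$
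We have $U\le(1+cK^2/X)\,X/(cM^2)$ and $(1+cK^2/X)^{-1}\le(X/c)^{\sigma-1}$. Therefore
$$abc\,YTUV\le ab\,X^{1-\sigma}c^{-\sigma}\,TM^{-4}.$$
Thus errors $\preccurlyeq abc\,YTUV$ in the $S_X$ sum to an acceptable error.

**Step 2: the Fourier transform.** Write $\Delta_V(\xi)=(1+|\xi|/V)^{-2}$. We claim that
$$\widehat{F_X}(\xi,\eta):=\iint F_X(x,y)\,e(x\xi+y\eta)\,dx\,dy\ \preccurlyeq\ Y\,\Delta_{TV}(\xi)\,\Delta_{TV}(\eta)\,\Delta_V(\xi+\eta).\tag{10}$$
The function $F_X$ is supported where $v\asymp X$ and $u\ll1$. By (6), for all $j,l,A$,
$$(v\partial_v)^j\partial_u^lF_X\preccurlyeq YX^{-2}T\cdot U^j(TU)^l(1+T|u|)^{-A}.\tag{11}$$
Any function with this support and these bounds has $L^1(dx\,dy)$-norm $\preccurlyeq Y$. The bounds are preserved by $U^{-1}v\partial_v$ and $(TU)^{-1}\partial_u$, and by multiplication by $X/v$, $e^{\pm u}$ or $T\sinh u$. Now
$$\partial_x=\frac{e^u}{2v}(v\partial_v-\partial_u),\qquad\partial_y=\frac{e^{-u}}{2v}(v\partial_v+\partial_u),\qquad\partial_x+\partial_y=\frac{\cosh u}v\,v\partial_v-\frac{\sinh u}v\,\partial_u .$$
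So the bounds are preserved by $(TV)^{-1}\partial_x$, $(TV)^{-1}\partial_y$ and $V^{-1}(\partial_x+\partial_y)$. Integration by parts gives (10).

**Step 3: cusp forms.** By Fourier inversion, (D) and (10),
$$S_X=\iint\widehat{F_X}(\xi,\eta)\sum_{m\ll X/\nu}\lambda_1(m)e\big(m(\alpha-\nu\xi)\big)\sum_{n\ll X\nu}\lambda_2(n)e\big(n(\beta-\eta/\nu)\big)\,d\xi\,d\eta\preccurlyeq XYTV^2.$$
Since $XV=U$, this proves the proposition in the cuspidal case.

**Step 4: Eisenstein series, nonzero frequencies.** Insert Lemma 4 for both coefficients, and apply Poisson summation in $m$ and $n$. This gives
$$S_X=\sum_{\theta_1,\theta_2\in\mathbb Q}\widehat{F_{X,q_1,q_2}}(\xi,\eta),\qquad\xi=\frac{\alpha+\theta_1}\nu,\quad\eta=\nu(\beta+\theta_2).$$
Here $q_j$ is the denominator of $\theta_j$, and
$$F_{X,q_1,q_2}(x,y)=F_X(x,y)\,\Phi_{r_1,q_1}(x/\nu)\,\Phi_{r_2,q_2}(\nu y).$$
By Lemma 4, the function $q_1q_2F_{X,q_1,q_2}$ satisfies (11), hence also (10).

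Only $q_1^2\ll X/\nu$ and $q_2^2\ll X\nu$ occur, and we restrict all sums to these ranges. Distinct fractions $\theta_1$ then differ by $\gg\nu/X$. So the points $\xi$ are $\gg1/X$ apart, and likewise the points $\eta$. Hence
$$\sum_\xi\Delta_V(\xi+\eta)\ll U,\qquad\sum_\eta\Delta_V(\xi+\eta)\ll U.\tag{12}$$

Since $bc\alpha\in\mathbb Z$, the points $\xi$ with a given $q_1$ are distinct multiples of $1/(acq_1)$. So for every $V'>0$,
$$\sum_{\xi\ne0}\frac{\Delta_{V'}(\xi)}{q_1^2}\le\sum_{q_1}\frac{2acq_1V'}{q_1^2}\preccurlyeq acV',\qquad\text{and similarly}\qquad\sum_{\eta\ne0}\frac{\Delta_{V'}(\eta)}{q_2^2}\preccurlyeq bcV'.\tag{13}$$

By (10), (12) and (13), the terms with $\xi\eta\ne0$ contribute
$$\preccurlyeq Y\sum_{\xi,\eta\ne0}\Delta_V(\xi+\eta)\Big(\frac{\Delta_{TV}(\xi)}{q_1^2}+\frac{\Delta_{TV}(\eta)}{q_2^2}\Big)\preccurlyeq abc\,YTUV.$$
By Cauchy's inequality, (12) and (13), the terms with $\xi=0\ne\eta$ contribute
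$$\preccurlyeq Y\sum_{\eta\ne0}\frac{\Delta_V(\eta)}{q_2}\preccurlyeq Y(bcUV)^{1/2}\le bc\,YTUV,$$
because $cT^2V\ge1$. The terms with $\eta=0\ne\xi$ are symmetric. So all nonzero frequencies together give an acceptable error.

**Step 5: the zero frequency.** Now $q_1,q_2$ are the denominators of $\alpha,\beta$. Summed over all $X$, the term $\xi=\eta=0$ is
$$2\iint G_\pm\Big(u,\frac{4\pi v}c\Big)\Big\{\phi(u)\,\Phi_{r_1,q_1}(ve^{-u}/\nu)\,\Phi_{r_2,q_2}(\nu ve^u)\Big\}v^{-2s}\,du\,dv.$$
By the mean value theorem in $u$ and Lemma 4, the expression in braces is
$$\Pi_{r_1,q_1}(v/\nu)\,\Pi_{r_2,q_2}(\nu v)+O\big(ab\,(|u|+v^{-1/2})(1+|\log v|)^2\big).$$
By (6), the error contributes
$$\preccurlyeq ab\int_0^\infty\Big(\frac1T+\frac1{\sqrt v}\Big)\Big(1+\frac{cK^2}v\Big)^{-A}(1+|\log v|)^2\frac{dv}{v^{2\sigma}}\ll\frac{ab}{M(cK^2)^\sigma}.$$
This is acceptable, since $M^{-3}\le TM^{-4}$.

In the main term, insert the contour integrals defining the two factors $\Pi$. Then apply (7) with $w=2s-w_1-w_2$, and sum over the sign and over $a,b,c,d$ as in (4). We obtain the stated main term, with
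$$\Xi_s(w_1,w_2)=2w_1w_2\,\zeta(1+2w_1)\zeta(1+2w_2)\,\Gamma(w)\sum_{\pm,a,b,c,d}\frac{\chi(ad)\bar\chi(b)\,(a/b)^{w_2-w_1}e^{\pm\pi iw/2}}{(ab)^{1+2s}\,q_1^{1+2w_1}q_2^{1+2w_2}}\Big(\frac N{2\pi c}\Big)^w.$$
In the stated region we have $\Re w>2$, $\Re(1+2w_j)>0$ and $|\Re(w_2-w_1)|<1$. So the series converges absolutely, using only $q_j\ge1$, and has the asserted properties. We will not need its value. ∎

## 5. Passing to the critical line

Fix $\tau\in\mathbb R$. With $\kappa=k-1$, let $\gamma(s)$ be the gamma factor of $\mathcal F(s)$, namely
$$(N/4\pi^2)^{2s}\prod_\pm\Gamma\big(s+\tfrac{\kappa+1}2+it\pm\mu_{g_1}\big)\,\Gamma\big(s+\tfrac{\kappa+1}2-it\pm\mu_{g_2}\big),$$
divided by its absolute value at $s=i\tau$.

For $z=\frac{\kappa+1}2\pm it$ and $\delta\ll\log R$, Stirling's formula gives
$$\log\Gamma(z+\delta)-\log\Gamma(z)=\delta\log z+O(R^{\varepsilon-1}).$$
The $j$-th derivative in $z$ of the left side is $\preccurlyeq R^{-j}$. Hence, on the support of $W$, for $|\Re s|\le2$ and $|\Im s|\le\log R$,
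$$\gamma(s)=\mathcal C^s\big(1+O(R^{\varepsilon-1})\big),\qquad\partial_t^j\partial_\kappa^l\gamma(s)\preccurlyeq R^{4\Re s-j-l}.\tag{14}$$

**Proposition 6.** *We have $\langle\gamma(i\tau)\mathcal F(i\tau)\rangle_W=\iint W\,P(\mathcal C)\,dt\,d\kappa+O(\mathcal E)$, where*
$$P(C)=\frac1{2\pi i}\oint D(s)\,C^s\,\frac{s\,e^{s^2+\tau^2}}{s^2+\tau^2}\,ds+\mathcal R_\Xi(C).\tag{15}$$
*The last term is absent in the cuspidal case. In the Eisenstein case,*
$$\Xi(w_1,w_2)=\frac1{2\pi i}\int_{(2)}\Big(\frac{\Xi_s(w_1,w_2)}{s-i\tau}+\frac{\Xi_s(w_2,w_1)}{s+i\tau}\Big)e^{s^2+\tau^2}ds,$$
*and so $P(C)$ is continuous in $(\tau,r_1,r_2)$.*

*Proof.* Put $\Theta(s)=e^{s^2+\tau^2}/(s-i\tau)$. Integrate $\gamma\mathcal F\Theta$ around the rectangle with vertices $\pm\sigma\pm i\log R$. The only residue is $\gamma(i\tau)\mathcal F(i\tau)$. Here and below, horizontal segments and tails with $|\Im s|\ge\log R$ contribute $O(R^{-A})$, because of the factor $e^{s^2}$.

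By (A), replacing $s$ by $-s$ turns the left side of the rectangle into the right side for the data $(g_2,g_1,-\tau)$. Therefore
$$\langle\gamma(i\tau)\mathcal F(i\tau)\rangle_W=I(g_1,g_2,\tau)+I(g_2,g_1,-\tau)+O(1),$$
where
$$I(g_1,g_2,\tau)=\frac1{2\pi i}\int_{\sigma-i\log R}^{\sigma+i\log R}\big(\mathcal D(s,W\gamma(s))+\mathcal K(s,W\gamma(s))\big)\Theta(s)\,ds.$$

*The term $\mathcal K$.* By (14), the weight $h=R^{-4\sigma}W\gamma(s)$ satisfies (2). Proposition 5 gives an error $\preccurlyeq R^{4\sigma}TM^{-4}$, which is $O(\mathcal E)$ when $\sigma$ is close enough to $1$. In the Eisenstein main term, replace $\gamma(s)\mathcal C^{-s}$ by $1$, at a cost $\preccurlyeq TK/R\le R$. Complete the line of integration and move it to $\Re s=2$. The two integrals $I$ together give $\iint W\,\mathcal R_\Xi(\mathcal C)\,dt\,d\kappa$.

*The term $\mathcal D$.* The series (3) is holomorphic for $\Re s>0$, so we move the segment to $\Re s=\varepsilon$. There we make three changes, each of which costs $O(R^{1+O(\varepsilon)})$.

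- Replace $\gamma(s)$ by $\mathcal C^s$, using (14).
- Discard the terms $a\ne b$. One integration by parts bounds their $t$-integrals by $R^{O(\varepsilon)}/|\log(a/b)|$, and $\sum_{a\ne b}(ab)^{-1-2\varepsilon}/|\log(a/b)|$ converges.
- Replace the sum over even $k$ by $\frac12\int d\kappa$.

After completing the line, what remains is
$$\iint W\,\frac1{2\pi i}\int_{(\varepsilon)}\tfrac12D(s)\,\mathcal C^s\,\Theta(s)\,ds\,dt\,d\kappa.$$
Move the line to $\Re s=-\frac14$. By (B), the new integral contributes $O(TK/R)$. The function $D$ is symmetric in $g_1,g_2$, and
$$\frac12\Big(\frac1{s-i\tau}+\frac1{s+i\tau}\Big)=\frac s{s^2+\tau^2}.$$
So the residues from the two integrals $I$ add up to the first term of (15). ∎

## 6. Proof of the theorems

**Theorem 1, part 1.** Take $g_1=g_2=g$ and $\tau=0$. Then $\gamma(0)\mathcal F(0)=|L(\frac12+it,f\otimes g)|^2$. By (B), $D(s)=a_1/s+a_0+O(s)$, where $a_1$ is as stated and $a_0$ is real and depends only on $N$ and $g$. So (15) gives $P(C)=a_1\log C+a_0$. ∎

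**Theorem 2.** Take
$$\tau=\tau_1,\qquad r_1=\tau_2+\tau_3,\qquad r_2=\tau_2-\tau_3,$$
and let $P_{\boldsymbol\tau}$ be the function (15). Then
$$\gamma(i\tau)\mathcal F(i\tau)=Z_f(t+\tau+r_1)\,Z_f(t+\tau-r_1)\,\overline{Z_f(t-\tau+r_2)\,Z_f(t-\tau-r_2)}.$$
Since $Z_f$ is real, this is the product in Theorem 2. By Proposition 6, it remains only to prove (1).

Suppose the six numbers $\pm\tau_j$ are distinct. The function $D(s)$ has simple poles at $\pm i\tau_2$ and $\pm i\tau_3$, and $\mathcal R_\Xi(C)$ is a combination of $C^{\pm i\tau_2}$ and $C^{\pm i\tau_3}$. Therefore
$$P_{\boldsymbol\tau}(C)=\sum_{s\in\{\pm i\tau_1,\pm i\tau_2,\pm i\tau_3\}}c_sC^s,\qquad\text{with}\quad c_{\pm i\tau_1}=\tfrac12D(\pm i\tau_1).$$
These two coefficients give the terms $j=1$ of (1).

The coefficients $c_s$ do not depend on $W$, and the moment determines them uniquely. Indeed, for $T=K\to\infty$ the moment divided by $K^2$ is
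$$\sum_sc_s\,m_s\,K^{4s}+o(1),\qquad m_s=\iint W_1(x)W_2(y)\,\mathcal C(x,y)^s\,dx\,dy.$$
All six $m_s$ are nonzero if $W_1,W_2$ are nonzero and have short enough supports. A linear combination of distinct imaginary powers of $K$ tends to $0$ only if all its coefficients vanish, which proves uniqueness.

The moment is unchanged when $\tau_1,\tau_2,\tau_3$ are permuted. By uniqueness, so is $P_{\boldsymbol\tau}$. Hence the terms $j=2,3$ of (1) follow from the terms $j=1$. ∎

**Theorem 1, parts 2 and 3.** By (1) and continuity, $P_{\boldsymbol\tau}$ is real-valued, independent of $\chi$ and symmetric in the $\tau_j$, for every $\boldsymbol\tau$. For $\boldsymbol\tau=(0,r,0)$ the product in Theorem 2 is $|L(\frac12+it,f\otimes E_r)|^2$. Its main term is (15), with $\tau=0$, $r_1=r_2=r$ and
$$D(s)=\pi_N(s)\,\zeta(1+2s)^2\,\zeta(1+2s+2ir)\,\zeta(1+2s-2ir).$$

If $r=0$, the pole at $s=0$ gives a quartic polynomial in $\log C$, with leading coefficient $\pi_N(0)/(2^4\cdot4!)$. The term $\mathcal R_\Xi$ has degree at most $2$. This proves part 3.

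If $r\ne0$, the pole at $s=0$ gives a quadratic polynomial in $\log C$, with leading coefficient $\pi_N(0)|\zeta(1+2ir)|^2/(2^2\cdot2!)$. The rest of (15) is a combination of $1$, $C^{ir}$ and $C^{-ir}$. This gives the shape of $P_g$ and the value of $a_2$.

To find $b_\pm$, use $P_{(0,r,0)}=P_{(r,0,0)}$. For the latter we have $\tau=r$ and $r_1=r_2=0$. So all of (15) is a polynomial in $\log C$, except for the residues at $s=\pm ir$. These are
$$\tfrac12\,\zeta(1\pm2ir)^4\,\pi_N(\pm ir)\,C^{\pm ir}.$$
Since $b_-=\overline{b_+}$ and $P_g$ is real-valued, the $a_j$ are real. This proves part 2. ∎
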